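# A SHORT PROOF OF CONVERGENCE TO THE COALESCENT IN A RANDOM BACKGROUND

Claude

*Autonomous unpublished manuscript*

Consider a neutral locus linked to a two-allele locus that is subject to selection and recurrent mutation. Barton, Etheridge and Sturm showed that, in a large Moran population, the ancestry of a sample converges to a structured coalescent whose deme sizes follow a Wright–Fisher diffusion. This holds for all positive mutation rates, although the jump rates are unbounded near boundaries that the diffusion may reach. We give a short proof of their theorem, including existence and uniqueness of the limit. One Lyapunov inequality replaces the analysis of the boundaries. The genealogy up to a fixed time is then decided by finitely many points of a Poisson process, and a large Moran population makes the same decision at each of them.

**1. Introduction.** The coalescent of Kingman (1982) describes the ancestry of genes that are all equally fit. Kaplan, Darden and Hudson (1988) proposed to accommodate selection by treating the alleles $P$ and $Q$ at a selected locus as two demes, of fluctuating sizes $p$ and $q=1-p$. Ancestral lineages at a linked neutral locus coalesce within demes, and move between them by mutation and recombination.

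Barton, Etheridge and Sturm (2004), henceforth BES, made this rigorous. Their main result, Theorem 5.1 together with the construction in their Section 4, says that the process exists, is unique, and is the limit of the Moran genealogies whenever both mutation rates are positive. Later work, such as Taylor (2007) and Fan and Wakeley (2023), builds on this result, and we know of no other proof of it.

The difficulty is that lineages in background $P$ jump at rates of order $1/p$, while $p$ hits zero if mutation is weak. BES show that the lineages leave a background before it vanishes. They classify the boundaries, use a time change to Brownian motion to prove that $\int dt/p(t)$ diverges, and combine four estimates with a count of the returns to the boundary. Around this they construct Feller semigroups for stopped processes, patch together stopped martingale problems, prove convergence of the stopped chains, and remove the stopping.

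We keep their picture of lineages escaping from a shrinking background, but express it through the function

$$V(p,n)=-\log\bigl(p^{n_1}q^{n_2}\bigr),$$

where $n_1$ and $n_2$ count the lineages in the two backgrounds. Near $p=0$, diffusion increases $V$ at a rate at most of order $n_1/p$. Migration decreases it at a rate of order $\mu_2(n_1/p)\log(1/p)$, where $\mu_2$ is the mutation rate from $Q$ to $P$. The logarithm wins however small $\mu_2$ is, so $V$ does not explode. We never need to ask whether a boundary is accessible. Convergence is then proved one path at a time, without semigroups and without stopping the Moran chain.

The general devices are borrowed. The use of a Lyapunov function is the nonexplosion test of Khasminskii (2012). Driving the discrete component of a switching diffusion by a Poisson process goes back to Skorokhod (1989) and Ghosh, Arapostathis and Marcus (1993); Shao (2017), for example, uses it to analyse approximations. The recovery of a Poisson process from its thinning can be found in Brémaud and Massoulié (1996). Our contribution is the choice of $V$ and the resulting proof. We quote only standard facts about stochastic calculus and weak convergence.

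Section 2 specifies the Moran chain and Section 3 identifies the limits of its rates. Section 4 constructs the limiting process and proves its uniqueness. The convergence theorem is in Section 5. In Section 6, which is not needed for that theorem, we recover the equations of BES for the probability of identity.

**2. The Moran chain.** We work under the hypotheses of BES.

ASSUMPTION. The mutation rates $\mu_1$ (from $P$ to $Q$) and $\mu_2$ (from $Q$ to $P$) are positive, the recombination rate $r$ is nonnegative, and selection is given by a Lipschitz function $s:[0,1]\to\mathbb R$.

Fix the sample size $m$ and put

$$I=\{n\in\mathbb Z_+^2:1\le n_1+n_2\le m\},\qquad E=[0,1]\times I.$$

The sample changes by one of the four *moves* in

$$\mathcal M=\{(-1,0),\ (0,-1),\ (-1,1),\ (1,-1)\}.$$

The first two are coalescences and the last two are migrations.

For a population of $2N$ genes write

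$$\delta=\frac1{2N},\qquad \bar\mu_i=\frac{\mu_i}N,\qquad \bar r=\frac rN,\qquad S=S(p)=\frac{s(p)}{2N+s(p)},$$

with $N$ so large that $\bar\mu_i$, $\bar r$ and $|S|$ are less than one. The frequency $p\in\{0,\delta,\dots,1\}$ steps to $p\pm\delta$ at total rate $N^2P_\pm(p)$, where

$$P_-(p)=p\{p\bar\mu_1+q(1-S)(1-\bar\mu_2)\},\qquad P_+(p)=q\{q\bar\mu_2+p(1+S)(1-\bar\mu_1)\}.\tag{1}$$

To describe the sample, set

$$\beta=(1+S(p-\delta))(1-\bar\mu_1),\qquad \gamma=\frac{p\bar\mu_1+q(1-S)(1-\bar\mu_2)}{(q+\delta)\bar\mu_2+(p-\delta)\beta}.$$

TABLE 1. *Rates of the moves that remove a lineage from background $P$.*

| Move | Frequency steps to $p-\delta$ | Frequency stays at $p$ |
|---|---|---|
| $(-1,0)$ | $\frac12(1-\bar r)\gamma\{\binom{n_1}2\beta+\frac12n_1n_2\bar\mu_2\}$ | $\frac12(1-\bar r)\{\binom{n_1}2(1-\bar\mu_1)+\frac12n_1n_2(1-S)\bar\mu_2\}$ |
| $(-1,1)$ | $\frac12n_1\gamma\{\mu_2(q+\delta-n_2\delta)+r(p-\delta)\beta\}$ | $\frac12(1-\bar r)n_1\mu_2(1-S)(q-n_2\delta)$ |

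DEFINITION 2.1. The rescaled ancestral process $X^N=(p^N,n^N)$ is the Markov chain with the following transitions.

(i) The moves $(-1,0)$ and $(-1,1)$ occur at the rates in Table 1, which are zero if $n_1=0$.

(ii) The moves $(0,-1)$ and $(1,-1)$ occur at the rates obtained by exchanging the alleles. Thus $p\leftrightarrow q$, the subscripts $1$ and $2$ are swapped, $S$ changes sign, and the frequency steps to $p+\delta$.

(iii) Further steps of the frequency, with no move of the sample, bring the total rates of the steps $\pm\delta$ up to $N^2P_\pm(p)$.

States with $n_1>2Np$ or $n_2>2Nq$ have no genealogical meaning, and there we suppress (i) and (ii). This convention does not affect the limit (Remark 5.2).

REMARK 2.2. This is the chain with generator $A_{(N)}$ about which the theorem of BES is stated. We have only cancelled common factors, using $\binom{2Np}2=2N^2p(p-\delta)$. In their notation $\gamma=c_-q_-/p$. The first row of Table 1 gives the first and seventh terms of their generator, and the second row gives the second and ninth.

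We write $\lambda^N_e(p,n)$ for the total rate of the move $e$, and

$$L_Nf(p)=N^2\sum_\pm P_\pm(p)\{f(p\pm\delta)-f(p)\}$$

for the generator of the frequency.

**3. The limiting generator.** Define $V:E\to[0,\infty]$ by $V(p,n)=-\log(p^{n_1}q^{n_2})$, with $0^0=1$, and let

$$G=\{V<\infty\},\qquad K_k=\{V\le k\}.$$

Thus $G$ is the set of states in which no lineage occupies an empty background. Each $K_k$ is compact. On it, $p\ge e^{-k}$ if $n_1\ge1$ and $q\ge e^{-k}$ if $n_2\ge1$.

On $G$ the limiting rates are the continuous functions

$$\begin{aligned}
\lambda_{(-1,0)}&=\frac1{2p}\binom{n_1}2,&\qquad \lambda_{(-1,1)}&=\frac{n_1q}2\Bigl(\frac{\mu_2}p+r\Bigr),\\
\lambda_{(0,-1)}&=\frac1{2q}\binom{n_2}2,&\qquad \lambda_{(1,-1)}&=\frac{n_2p}2\Bigl(\frac{\mu_1}q+r\Bigr).
\end{aligned}\tag{2}$$

The first line is read as zero if $n_1=0$, and the second if $n_2=0$. Off $G$ these formulae are meaningless, and we set $\lambda_e=0$; the process will never go there. Put $\lambda=\sum_e\lambda_e$. The limiting generator is

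$$Af(p,n)=Lf(p,n)+\sum_{e\in\mathcal M}\lambda_e(p,n)\{f(p,n+e)-f(p,n)\},\tag{3}$$

where terms of rate zero are omitted and, with derivatives taken in $p$,

$$Lf=bf'+\tfrac14pqf'',\qquad b(p)=\tfrac12\{\mu_2q-\mu_1p+s(p)pq\}.$$

LEMMA 3.1. *As $N\to\infty$:*

(i) *$\lambda_e^N-\lambda_e\to0$ uniformly over the states of the chain in $K_k$, for every $e$ and $k$;*

(ii) *$L_Nf-Lf\to0$ uniformly on $\{0,\delta,\dots,1\}$, for every $f\in C^2[0,1]$.*

PROOF. (i) For large $N$, every state in $K_k$ has $n_1\le2Np$ and $n_2\le2Nq$. By symmetry it suffices to treat Table 1, and we may assume $n_1\ge1$. Then $p\ge e^{-k}$, so $\beta\to1$ and $\gamma\to q/p$ uniformly. The two row sums therefore converge uniformly to

$$\frac12\binom{n_1}2\Bigl(\frac qp+1\Bigr)\qquad\text{and}\qquad\frac{n_1}2\Bigl\{\frac qp(\mu_2q+rp)+\mu_2q\Bigr\},$$

which are the rates in the first line of (2).

(ii) By (1), $N^2\delta(P_+-P_-)=b+O(1/N)$ and $\frac12N^2\delta^2(P_++P_-)=\frac14pq+O(1/N)$, uniformly in $p$. Apply Taylor's theorem. □

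**4. Existence and uniqueness of the limit.** We say that a càdlàg $E$-valued process $X$ *solves the martingale problem for $A$* if

$$f(X(t))-\int_0^tAf(X(u))\,du$$

is a well-defined local martingale for every $f:E\to\mathbb R$ that is $C^2$ in $p$. The process of BES is a solution in this sense.

We build a solution $X=(p,n)$ from a Brownian motion $W$ and a *standard Poisson process* $\Pi$. By the latter we mean a Poisson point process on $[0,\infty)^2\times\mathcal M$ with intensity $dt\,dz$ for each $e\in\mathcal M$. The frequency solves

$$dp=b(p)\,dt+\sqrt{pq/2}\,dW.\tag{4}$$

The drift is Lipschitz and points inward at the endpoints, and the diffusion coefficient is Hölder-$\frac12$ and vanishes there. By the Yamada–Watanabe theorem, (4) has a pathwise unique $[0,1]$-valued solution, which is a measurable function of $p(0)$ and $W$ [Ikeda and Watanabe (1989), Theorems IV.1.1 and IV.3.2].

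The sample makes the move $e$ at those points of $\Pi$ that lie below the current rate:

$$n(t)=n(0)+\sum_{(u,z,e)\in\Pi,\ u\le t}e\,\mathbf 1\{z<\lambda_e(X(u-))\}.\tag{5}$$

We call such points *accepted*.

PROPOSITION 4.1. *Let $X(0)$, $W$ and $\Pi$ be independent, with $X(0)\in G$ almost surely.*

(i) *Equations (4) and (5) have a unique càdlàg solution $X$. Almost surely, $\sup_{t\le T}V(X(t))<\infty$ for every $T$.*

(ii) *The process $X$ solves the martingale problem for $A$, and every solution with the same initial distribution has the same law.*

All that we need to know about the boundaries is contained in the next inequality.

LEMMA 4.2. *There is a constant $C\ge0$ such that $AV+\lambda\le C$ on $G$.*

PROOF. Coalescence cannot increase $V$, and its rate in background $P$ is at most $n_1m/(4p)$. The move $(-1,1)$ changes $V$ by $\log(p/q)$. Also $L(-\log p)=(q/4-b)/p$. Together with the corresponding facts for $Q$, these give

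$$AV+\lambda\le n_1v_1(p)+n_2v_2(p),$$

where a term with $n_i=0$ is absent, and

$$\begin{aligned}
v_1(p)&=\frac1p\Bigl\{\frac{m+q}4-b(p)+\frac q2(\mu_2+rp)\Bigl(1+\log\frac pq\Bigr)\Bigr\},\\
v_2(p)&=\frac1q\Bigl\{\frac{m+p}4+b(p)+\frac p2(\mu_1+rq)\Bigl(1+\log\frac qp\Bigr)\Bigr\}.
\end{aligned}$$

With $0\log0=0$, the function $v_1$ is continuous on $(0,1]$. Since $\mu_2>0$, it tends to $-\infty$ as $p\downarrow0$. Hence it is bounded above. Likewise $v_2$ is bounded above on $[0,1)$, since $\mu_1>0$. □

PROOF OF PROPOSITION 4.1(i). Condition on $X(0)=x$ and take $k>V(x)$. The rates are bounded on $K_k$, say by $R$, and $\Pi$ has finitely many points with $z\le R$ in each bounded time interval. Inspecting them in order determines $X$ uniquely up to and including the time

$$\tau_k=\inf\{t:V(X(t))\ge k\}.$$

On $K_k$ the functions $V'$, $V''$ and $\lambda_e(p,n)V(p,n+e)$ are bounded, the last because $p\log p$ and $q\log q$ are bounded. Itô's formula therefore shows that $V(X(t))-\int_0^tAV(X(u))\,du$, stopped at $\tau_k$, is a martingale. Since $V\ge0$, Lemma 4.2 gives

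$$k\,\mathbb P[\tau_k\le T]+\mathbb E\int_0^{T\wedge\tau_k}\lambda(X(u))\,du\le V(x)+CT.\tag{6}$$

Thus, almost surely, $\tau_k>T$ for some $k$. □

The next lemma identifies the driving noise. It will be used for both uniqueness and convergence.

LEMMA 4.3. *Let $p$ be a càdlàg $[0,1]$-valued process, and $\Pi$ a point process on $[0,\infty)^2\times\mathcal M$ whose points occur at distinct positive times. Suppose that both are adapted to $(\mathcal F_t)$, and that*

$$f(p(t))-\int_0^tLf(p(u))\,du\qquad\text{and}\qquad\sum_{(u,z,e)\in\Pi,\ u\le t}g(z,e)-t\sum_e\int_0^\infty g(z,e)\,dz\tag{7}$$

*are $(\mathcal F_t)$-martingales for all $f\in C^2[0,1]$ and all continuous $g$ of compact support. Then $\Pi$ is standard Poisson and, on an extension of the probability space, $p$ solves (4) with $\mathcal F_0$, $W$ and $\Pi$ independent.*

PROOF. Take $f=(\cdot-y)^2$ and then $f=(\cdot-y)^4$, with $y=p(u)$. This gives $\mathbb E(p(t)-p(u))^4\le c(t-u)^2$ for $t\ge u$, so $p$ is continuous by Kolmogorov's criterion. Hence $p(t)-\int_0^tb(p(u))\,du$ is a continuous martingale with quadratic variation $\frac12\int_0^tpq\,du$. It is therefore a stochastic integral as in (4), for a Brownian motion $W$ on an extension of the space [Ikeda and Watanabe (1989), Theorem II.7.1′].

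The second family of martingales says that $\Pi$ has compensator $dt\,dz$. By the Lévy–Watanabe theorem, a point process with this deterministic compensator is Poisson, and is independent of any Brownian motion of the same filtration [Ikeda and Watanabe (1989), Theorem II.6.3]. The same holds after conditioning on an event in $\mathcal F_0$, so the pair $(W,\Pi)$ is also independent of $\mathcal F_0$. □

PROOF OF PROPOSITION 4.1(ii). Itô's formula up to the times $\tau_k$ shows that $X$ is a solution.

Conversely, let $X=(p,n)$ be any solution. Functions of $p$ alone give the first martingales in (7). For $a\ne a'$ in $I$, integrate $\mathbf 1\{n(t-)=a\}$ against the local martingale associated with $f=\mathbf 1\{n=a'\}$. This shows that $n$ makes the move $e$ with intensity $\lambda_e(X(t-))$, and makes no other jumps.

For each move $e$, made at time $t$ say, place a point at $(t,U\lambda_e(X(t-)),e)$, using a fresh uniform variable $U$ on $(0,1)$. Add those points $(t,z,e)$ of an independent standard Poisson process for which $z\ge\lambda_e(X(t-))$. Enlarge the filtration by revealing each new variable at its own time $t$, which preserves martingales.

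The two sets of points have compensators

$$\mathbf 1\{z<\lambda_e(X(t-))\}\,dt\,dz\qquad\text{and}\qquad\mathbf 1\{z\ge\lambda_e(X(t-))\}\,dt\,dz.$$

Their union $\Pi$ thus satisfies the hypotheses of Lemma 4.3, and (5) holds by construction. So $X$ solves (4) and (5) with $X(0)$, $W$ and $\Pi$ independent, and part (i) determines its law. □

REMARK 4.4. If $\mathbb EV(X(0))<\infty$, then (6) shows that $\mathbb E\int_0^T\lambda(X(u))\,du<\infty$. The local martingales in the martingale problem are then true martingales. This covers every fixed starting point in $G$, and also the stationary frequency (8) below.

**5. Convergence.** The second assertion of the following theorem is Theorem 5.1 of BES.

THEOREM 5.1. *Suppose that $X^N(0)$ converges weakly to $X(0)$, where $X(0)\in G$ almost surely. Then $X^N$ converges weakly in $D_E[0,\infty)$ to the unique solution $X$ of the martingale problem for $A$ with this initial distribution.*

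*In particular, this holds if $n^N(0)$ is any fixed element of $I$ and $p^N(0)$ has the stationary distribution of the Moran frequency. In that case $p(0)$ has density proportional to*

$$p^{2\mu_2-1}q^{2\mu_1-1}\exp\Bigl(2\int_0^ps(y)\,dy\Bigr),\qquad 0<p<1.\tag{8}$$

PROOF. *Step 1: the driving noise converges.* Construct $X^N$ with the help of a standard Poisson process $\Pi^N$. At a point $(t,z,e)$ with $z<\lambda_e^N(X^N(t-))$, make the move $e$, and choose whether the frequency steps or stays in proportion to the two rates. Run the remaining transitions with independent clocks. Then (5) holds with $\lambda^N_e$ in place of $\lambda_e$. Moreover, the processes (7), formed from $p^N$, $L_N$ and $\Pi^N$, are martingales in a common filtration.

Lemma 3.1(ii), applied to the functions $p$ and $p^2$, gives

$$\mathbb E\bigl(p^N(\sigma+h)-p^N(\sigma)\bigr)^2\le ch$$

for all bounded stopping times $\sigma$ and all $h>0$, with $c$ independent of $N$. By the criterion of Aldous (1978), this makes the bounded processes $p^N$ tight. The law of $\Pi^N$, on the space of point measures with the vague topology, does not depend on $N$. So every subsequence has a further subsequence along which, by Skorokhod's representation, we may assume that

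$$(n^N(0),p^N,\Pi^N)\longrightarrow(n(0),p,\Pi)\qquad\text{almost surely}.$$

The path $n^N$ is recovered from the triple on the left by its version of (5). Since $p^N$ has jumps of size $\delta$, the limit $p$ is continuous and $p^N\to p$ locally uniformly.

At each fixed time, the martingales (7) for the chains are bounded in $L^2$. They also converge almost surely, by Lemma 3.1(ii) and because $\Pi$ has no point at that time. Their limits are therefore martingales in the filtration generated by $(n(0),p,\Pi)$. By Lemma 4.3 we are in the setting of Proposition 4.1. Let $X=(p,n)$ be the corresponding solution of (5). It suffices to prove that $X^N\to X$ almost surely.

*Step 2: the same points are accepted.* Fix an integer $T$ and a realization. By Proposition 4.1(i), we can choose $k$ with $V(X(t))\le k-1$ on $[0,T]$. Choose an integer $R>\sup_{K_k}\lambda$. Let $(t_i,z_i,e_i)$, $1\le i\le l$, be the points of $\Pi$ in the box $B=[0,T]\times[0,R]\times\mathcal M$.

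Since $\Pi$ is Poisson and independent of $p$, we have, outside a null set,

$$0<t_1<\dots<t_l<T,\qquad z_i<R,\qquad z_i\ne\lambda_{e_i}(p(t_i),a)\quad\text{for all }a\in I.\tag{9}$$

Vague convergence of point measures implies convergence of the individual points in any compact set whose boundary carries no point of the limit [Resnick (1987), Proposition 3.13]. So for large $N$ the process $\Pi^N$ has exactly $l$ points $(t_i^N,z_i^N,e_i)$ in $B$, with $t_i^N\to t_i$ and $z_i^N\to z_i$.

Put $t_0=t_0^N=0$ and $t_{l+1}=t_{l+1}^N=T$. By continuity of $p$, we have $(p(t),n(t_i))\in K_{k-1}$ throughout the closed interval $[t_i,t_{i+1}]$. Hence, for large $N$,

$$(p^N(t),n(t_i))\in K_k\qquad\text{for }t\in[t_i^N,t_{i+1}^N],\quad 0\le i\le l.\tag{10}$$

By Lemma 3.1(i), $\lambda^N_e<R$ on $K_k$ for large $N$. The same lemma, with (9) and (10), shows that for large $N$ and $1\le i\le l$,

$$z_i^N<\lambda^N_{e_i}\bigl(p^N(t_i^N-),n(t_{i-1})\bigr)\quad\Longleftrightarrow\quad z_i<\lambda_{e_i}\bigl(p(t_i),n(t_{i-1})\bigr).\tag{11}$$

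Now $n^N(0)=n(0)$ for large $N$. Suppose that $n^N(t_i^N)=n(t_i)$. By (10), no point outside $B$ is accepted between $t_i^N$ and $t_{i+1}^N$. If $i<l$, then by (11) the next point in $B$ is accepted by both processes or by neither. By induction,

$$n^N(t)=n(t_i)\qquad\text{for }t\in[t_i^N,t_{i+1}^N),\quad0\le i\le l,$$

and $n^N(T)=n(T)$.

Let $\phi_N$ be the piecewise linear homeomorphism of $[0,T]$ that sends each $t_i$ to $t_i^N$. Then $\phi_N$ tends uniformly to the identity, $n^N\circ\phi_N=n$, and $p^N\circ\phi_N\to p$ uniformly. Since $T$ is arbitrary, $X^N\to X$ in $D_E[0,\infty)$.

*Step 3: the stationary start.* By Lemma 3.1(ii), any limit point $\pi$ of the stationary distributions of $p^N$ satisfies $\int Lf\,d\pi=0$ for all $f\in C^2[0,1]$. If $f'=q^j$, then $Lf=(b-jp/4)q^j$ converges boundedly to $\frac12\mu_2\mathbf 1_{\{0\}}$ as $j\to\infty$. Hence $\pi(\{0\})=0$, and similarly $\pi(\{1\})=0$.

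On $(0,1)$ the identity says that $(pq\pi)'=4b\pi$ in the sense of distributions. The solutions of this first-order equation are the multiples of (8). So the initial distributions converge, and their limit is carried by $G$. □

REMARK 5.2. By (10), the probability that $X^N$ visits a state with $n_1>2Np$ or $n_2>2Nq$ before time $T$ tends to zero. The theorem therefore holds however the chain is continued from such states.

**6. Equations for the probabilities of identity.** Take $m=2$, let $\zeta$ be the coalescence time, and let $\nu>0$ be the mutation rate at the neutral locus. The probability of identity in state is $f(x)=\mathbb E_x[e^{-2\nu\zeta}]$, for $x\in G$. The three differential equations of BES can be written as

$$Af=2\nu f\quad\text{if }n_1+n_2=2,\qquad f=1\quad\text{if }n_1+n_2=1.\tag{12}$$

Their minimal solution is obtained by iteration from zero, with the boundary behaviour inherited from the diffusion. In integrated form, one step of that iteration sends $g$ to

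$$\mathcal Tg(p,n)=\mathbb E_p\int_0^\infty\exp\Bigl(-2\nu t-\int_0^t\lambda(p(u),n)\,du\Bigr)\sum_e\lambda_e(p(t),n)\,g(p(t),n+e)\,dt$$

if $n_1+n_2=2$, with $\mathcal Tg=1$ if $n_1+n_2=1$.

COROLLARY 6.1. *The function $f$ is the minimal nonnegative solution of $g=\mathcal Tg$, and is the increasing limit of $\mathcal T^jg_0$, where $g_0=\mathbf 1\{n_1+n_2=1\}$. For $0<p<1$ it is $C^2$ in $p$ and satisfies (12).*

PROOF. The process $X$ is strong Markov, being the pathwise unique solution of (4) and (5). Let $\sigma_j$ be the time of the $j$th move. Conditioning on the path of $p$ in (5) gives $\mathcal Tg(x)=\mathbb E_x[e^{-2\nu\sigma_1}g(X(\sigma_1))]$ when $n_1+n_2=2$. Hence $f=\mathcal Tf$ and

$$\mathcal T^jg_0(x)=\mathbb E_x[e^{-2\nu\zeta};\ \zeta\le\sigma_j].$$

This increases to $f(x)$, because the moves do not accumulate. Any nonnegative fixed point $g$ dominates $g_0$, hence every $\mathcal T^jg_0$, and hence $f$.

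On $J=[\varepsilon,1-\varepsilon]$, (12) is a nonsingular linear system of three second-order equations. Its solutions form an affine space of dimension six. Let $\theta$ be the smaller of $\zeta$ and the time at which $p$ reaches an endpoint of $J$. By Itô's formula, each solution $g$ satisfies $g(x)=\mathbb E_x[e^{-2\nu\theta}g(X(\theta))]$. The affine map from solutions to their six endpoint values is therefore injective, and so bijective. By the strong Markov property, the solution with the same endpoint values as $f$ equals $f$ on $J$. □
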